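\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\rt}{\mathsf o}
\newcommand{\trans}{\mathcal E}
\newcommand{\res}{\mathcal R}
\newcommand{\gr}{\mathcal G}
\newcommand{\df}{\textbf}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcounter{mycount}
\newenvironment{mylist}{\begin{list}{{\rm (\roman{mycount})}}%
{\usecounter{mycount}\itemsep 0pt}}{\end{list}}

\title{Rotor walks with full escape rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rotor walks are released in turn from the root of an infinite graph. By a theorem of Schramm, the proportion that escape to infinity is asymptotically at most the escape probability of random walk. Angel and Holroyd proved equality on trees when only finitely many rotors send their first particle towards the root. We give a necessary and sufficient condition for equality. On a tree it concerns the effective conductance between the root and an explicit set of vertices. We also obtain an exact formula for the number of escapes, and a deterministic test for independent rotors on any tree. A less explicit form of the criterion holds on every locally finite graph. It gives equality on graphs of bounded degree whenever the first exits follow disjoint geodesics. For aligned rotors on $\Z^d$ we find the asymptotic number of escapes for every $d\geq2$, answering a question of Florescu, Ganguly, Levine and Peres.
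\end{abstract}

\maketitle

\section{Introduction}

A \df{rotor walk} replaces the random choices of a random walk by a periodic rule. Let $G$ be an infinite connected simple graph with vertex set $V$, finite degrees and a \df{root} $\rt$. Every vertex has a cyclic order on its neighbours and a \df{rotor} indicating one of them. The orders and the initial rotors together form the \df{configuration}. To take a step, a particle advances the rotor at its position by one place and goes to the neighbour then indicated.

We release particles from $\rt$ one after another, never resetting the rotors, and stop a particle if it comes back to $\rt$. One that does not come back is said to \df{escape}. It visits each vertex finitely often, so it leaves well-defined rotors for its successor. Write $E_n$ for the number of escapes among the first $n$ particles, and $\trans$ for the probability that simple random walk from $\rt$ never returns. The two are related as follows \cite[Theorem 10]{HP}.

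\begin{thm}[Upper bound; Schramm]\label{schramm}
Every configuration on every graph satisfies $\limsup_{n\to\infty}E_n/n\leq\trans$.
\end{thm}

Say that a configuration has \df{full escape rate} if $E_n/n\to\trans$. This is automatic when $\trans=0$. Angel and Holroyd \cite{AH} asked when $E_n/n$ converges and when its limit is $\trans$, and they proved the following sufficient condition \cite[Theorem 3]{AH}. Like them, we assume throughout that the root of a tree has degree $1$.

\begin{thm}[Angel and Holroyd]\label{AH}
A configuration on a tree has full escape rate if only finitely many rotors send their first particle towards the root.
\end{thm}

Our purpose is to find a condition that is both necessary and sufficient, first on trees and then on all graphs.

Let $G$ be a tree, and write $|v|$ for the distance from $\rt$ to $v$, the \df{level} of $v$. A child $v$ of a vertex $x\neq\rt$ is \df{bad} if the rotor at $x$ points to the parent of $x$ at some step before it first sends a particle to $v$. All other vertices are \df{good}. A \df{ray} from $v$ is an infinite path from $v$ leading away from the root, and an \df{end} is a ray from $\rt$. Let $\tau(v)$ be the least number of bad vertices on a ray from $v$, not counting $v$ itself, with $\tau(v)=\infty$ if there is no ray. Put
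\[
S_n:=\{v:\ |v|=n,\ \tau(v)\leq n\}.
\]
Let $C_n$ be the effective conductance between $\rt$ and $S_n$. Equivalently, $C_n$ is the probability that random walk on the first $n$ levels, started at $\rt$, hits $S_n$ before returning.

\begin{thm}[Criterion for trees]\label{main}
Consider any configuration on any tree.
\begin{mylist}
\item It has full escape rate if and only if $C_n\to\trans$.
\item For all $n\geq1$ we have $\frac12E_n\leq nC_n\leq 2E_{5n}$.
\end{mylist}
\end{thm}

Under the hypothesis of Theorem \ref{AH}, $\tau$ vanishes outside a finite set. Then $S_n$ is eventually the whole of level $n$, and $C_n\to\trans$. Far less is needed. For instance, on a tree without leaves, choose one ray from each vertex whose level is a power of $2$, and set the rotors on these rays so that all their children are good. Then $\tau(v)\leq|v|$ for all $v\neq\rt$, so the escape rate is full whatever the other rotors do. Part (ii) shows that $E_n/n\to0$ if and only if $C_n\to0$, and that $\liminf E_n/n>0$ if and only if $\liminf C_n>0$.

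Intermediate limits occur, and there may be no limit at all \cite{LL}. All cases are covered by an exact formula. For an end $\eta$, let $\beta(\eta)$ be the number of bad vertices on it. For two ends, let $\eta\wedge\eta'$ be the number of edges they share.

\begin{thm}[Exact formula]\label{exact}
For any configuration on any tree, $E_n$ is the largest $k\geq 0$ for which there are ends $\eta_1,\dots,\eta_k$ with
\begin{equation}\label{formula}
\beta(\eta_i)+\sum_{j\neq i}\eta_i\wedge\eta_j<n\qquad\text{for all }i.
\end{equation}
\end{thm}

Next suppose that the initial rotors are independent, with arbitrary laws, and let $p(v):=\P(\tau(v)\leq|v|)$. Cut the tree at level $n$, and join each vertex $v$ of that level to a common ground by an edge of conductance $p(v)/n$. Let $\overline C_n$ be the effective conductance between $\rt$ and the ground.

\begin{thm}[Independent rotors]\label{indep}
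For independent rotors on any tree, the probability of full escape rate is $1$ if $\overline C_n\to\trans$, and $0$ otherwise. In particular it is $1$ if $\inf_{v\neq\rt}p(v)>0$.
\end{thm}

The last assertion contains the supercritical case of the phase transition for i.i.d.\ rotors on regular trees \cite[Theorem 6(i)]{AH}. It also applies to uniform rotors on any tree whose non-root vertices have at least three children. Indeed, the number of good children then dominates a uniform variable on $\{0,1,2,3\}$, which has mean greater than $1$. On the $b$-ary tree with $b\geq2$, if $p(v)=p_n$ throughout level $n$, the criterion reads $b^np_n/n\to\infty$.

Now let $G$ be any transient graph, and let $\res=1/(\trans\deg\rt)$ be the effective resistance from $\rt$ to infinity. A \df{flow} is an antisymmetric function $\psi$ on directed edges, with divergence $\dv\psi(x):=\sum_{y\sim x}\psi(x,y)$. Its \df{energy} $\|\psi\|_2^2$ and \df{length} $\|\psi\|_1$ are sums over undirected edges. For a probability measure $\nu$, a \df{flow from $\rt$ to $\nu$} is a finitely supported flow with divergence $\delta_\rt-\nu$.

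Let $L\in\N=\{0,1,\dots\}$. A function $\sigma:V\to[0,\infty)$ is a \df{drain of depth $L$} if there is $u:V\to\N$, with $u(x)\leq L\deg x$ for all $x$, that has the following property. When each vertex $x$ emits the first $u(x)$ particles prescribed by its rotor, every $x$ emits at least $\sigma(x)$ more than it receives. Informally, $\sigma(x)$ particles placed at each $x$ can all be sent to infinity with no rotor turning more than $L$ times.

\begin{thm}[Criterion for graphs]\label{general}
A configuration on a transient graph has full escape rate if and only if, for all large $k$, there are a probability measure $\nu_k$ and a flow $\psi_k$ from $\rt$ to $\nu_k$ such that
\[
\limsup_{k\to\infty}\|\psi_k\|_2^2\leq\res,\qquad \|\psi_k\|_1=o(k),
\]
and $k\nu_k$ is a drain of depth $o(k)$.
\end{thm}

This is less explicit than Theorem \ref{main}, because we have no simple description of the drains of a graph with cycles. Its use is that particles may be placed wherever is convenient, in the untouched initial configuration. The method gives the following counterpart of Theorem \ref{AH}.

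\begin{thm}[Disjoint geodesics]\label{geo}
Let $G$ have bounded degree. Suppose that $V$ is partitioned into directed geodesic paths, each infinite in the forward direction, and that all but finitely many rotors send their first particle forward along these paths. Then the escape rate is full.
\end{thm}

One example is the \df{aligned} configuration on $\Z^d$, in which every rotor sends its first particle in the same direction. Here we can be more precise. The \df{first-exit path} from $x$ is the path that starts at $x$ and always follows the first exit prescribed by the configuration.

\begin{thm}[Lattices]\label{lattice}
Let $G=\Z^d$, with arbitrary cyclic orders. Suppose that for some $c>0$ and every $\rho\geq1$, there are at least $c\rho^{d-1}$ vertices within Euclidean distance $\rho$ of $\rt$ whose first-exit paths are self-avoiding and mutually disjoint. (This holds for aligned rotors.) Then, as $n\to\infty$,
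\begin{mylist}
\item $E_n=\trans n+O(n^{1/(d-1)})$ if $d\geq3$;
\item $\displaystyle E_n=\frac{\pi}{2}\cdot\frac{n}{\log n-\log\log n+O(1)}$ if $d=2$.
\end{mylist}
\end{thm}

Florescu, Ganguly, Levine and Peres \cite{FGLP} proved that for aligned rotors $E_n$ has order $n$ if $d\geq3$ and $n/\log n$ if $d=2$. They asked whether the escape rate is full for $d\geq3$, and part (i) shows that it is. Part (ii) shows that their upper bound $\pi/2$ is attained, and gives the planar asymptotics requested by Holroyd and Propp \cite{HP}.

\subsection*{Further Remarks}

Work since \cite{AH} has established full escape rate for particular configurations and laws. Huss, M\"uller and Sava-Huss \cite{HMS} treated independent rotors on Galton--Watson trees. He \cite{He} obtained the leading terms in Theorem \ref{lattice} for rotors pointing away from a hyperplane, under a condition on the cyclic order. Chan treated rotors drawn from the oriented wired spanning forest \cite{Chan19,Chan21}, and constructed a configuration with full escape rate on every graph \cite{Chan20}. We know of no earlier criterion that applies to all configurations on all trees.

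Good children come from \cite{AH}, where it is shown that the total number of escapes is the number of ends with $\beta(\eta)<\infty$. This is the limit $n\to\infty$ of Theorem \ref{exact}. Bou-Rabee and Peres \cite{BP} use a related count of unfavourable vertices along paths to prove recurrence and a shape theorem for uniform rotors on $\Z^2$. Sums of the overlaps $\eta_i\wedge\eta_j$ appear in Amini's extension \cite{Amini} of Bhargava's factorials \cite{Bh} to trees, where their growth is identified with effective resistance. The least action principle in Section \ref{s:fire} is standard (see \cite{FL}), and the comparison of net flow with a gradient is due to Levine and Peres \cite{LP09}. Section \ref{s:indep} borrows the second moment weighting of Lyons \cite{Ly}. For electrical networks we refer to \cite{LP}.

Theorem \ref{exact} is proved in Section \ref{s:exact}. Our main tool is an energy inequality, proved in Section \ref{s:energy}, that turns any drain into a lower bound for $E_n$. Sections \ref{s:trees}--\ref{s:general} apply it to Theorems \ref{main} and \ref{indep}--\ref{geo}. Section \ref{s:lattice} proves Theorem \ref{lattice} by combining an estimate used in \cite{FGLP} with the Harnack inequality.

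\section{Firing functions}\label{s:fire}

On any graph, write $|x|$ for the distance from $\rt$ to $x$. For neighbours $x,y$, let $N_{xy}(j)$ be the number of the first $j$ exits from $x$ that go to $y$. This is nondecreasing in $j$. Since the rotor is periodic, for all $j,k\in\N$ we have
\begin{equation}\label{period}
N_{xy}(j)-N_{xy}(k)-\Bigl\lfloor\frac{j-k}{\deg x}\Bigr\rfloor\in\{0,1\}.
\end{equation}
A \df{firing function} is a map $u:V\to\N$. Its \df{net flow} is
\[
\theta_u(x,y):=N_{xy}(u(x))-N_{yx}(u(y)).
\]
Thus $\dv\theta_u(x)=u(x)-\sum_{y\sim x}N_{yx}(u(y))$, and $\sigma\geq0$ is a drain of depth $L$ precisely when $\dv\theta_u\geq\sigma$ for some $u\leq L\deg$. By \eqref{period},
\begin{equation}\label{grad}
\Bigl|\theta_u(x,y)-\Bigl(\frac{u(x)}{\deg x}-\frac{u(y)}{\deg y}\Bigr)\Bigr|\leq2.
\end{equation}

Let $w_n(x)$ be the number of exits from $x$ by the first $n$ particles. Then $w_n(\rt)=n$ and $\dv\theta_{w_n}=E_n\delta_\rt$.

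Define $w_n^h$ in the same way, but with particles also stopped on reaching distance $h$ from $\rt$. For fixed $n$ and all large $h$, exactly $E_n$ particles stop at distance $h$; see \cite[Lemmas 18, 19]{HP}. For such $h$,
\begin{equation}\label{trunc}
\begin{gathered}
w_n^h(\rt)=n,\qquad w_n^h(x)=0\ \text{ if }|x|\geq h,\\
\dv\theta_{w_n^h}=E_n\delta_\rt\ \text{ on }\{|x|<h\}.
\end{gathered}
\end{equation}

\begin{lemma}[Least action]\label{least}
If $u(\rt)\geq n$ and $\dv\theta_u\geq0$ on $V\setminus\{\rt\}$, then $w_n\leq u$.
\end{lemma}

\begin{proof}
Otherwise, among the first $n$ particles, consider the first step at which some vertex $x$ makes exit number $u(x)+1$. Then $x\neq\rt$, so $x$ has received at least $u(x)+1$ particles. No neighbour $y$ has made more than $u(y)$ exits. Hence $u(x)+1\leq\sum_yN_{yx}(u(y))\leq u(x)$, a contradiction.
\end{proof}

\section{Exact formula}\label{s:exact}

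Here $G$ is a tree, and $\beta(v)$ is the indicator that $v$ is bad. The exits from a vertex $x\neq\rt$ go to its good children, then to its parent, then to its bad children, and this pattern repeats. We use the following consequence.
\begin{itemize}
\item[$(*)$] If $x$ has sent $m$ particles to its parent, it has sent at most $m+1-\beta(v)$ to each child $v$. Equality holds for all children just before exit number $m+1$ to the parent.
\end{itemize}
Given rays $\eta_1,\dots,\eta_k$ from a common vertex, let $\theta(v)$ be the number of them that contain $v$. For ends, condition \eqref{formula} is the same as
\begin{equation}\label{route}
\sum_{v\in\eta_i\setminus\{\rt\}}\bigl(\theta(v)-1+\beta(v)\bigr)\leq n-1\qquad\text{for all }i.
\end{equation}
Every term of this sum is nonnegative.

\begin{lemma}[Realizing rays]\label{realize}
Let $\eta_1,\dots,\eta_k$ be rays from $z\neq\rt$, where $k\geq1$. Suppose that $L\in\N$ satisfies
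\[
\sum_{v\in\eta_i\setminus\{z\}}\bigl(\theta(v)-1+\beta(v)\bigr)\leq L\qquad\text{for all }i.
\]
Then there is a firing function $u\leq(L+1)\deg$, defined on $z$ and its descendants, such that $z$ sends exactly $L$ particles to its parent, and $\theta_u(x,v)=\theta(v)$ for every strict descendant $v$ of $z$ with parent $x$.
\end{lemma}

\begin{proof}
Set $m(z):=L$. For any other vertex $v$ on the rays, with parent $x$, set $m(v):=m(x)+1-\beta(v)-\theta(v)$. The hypothesis gives $0\leq m(v)\leq L$.

Let each $x$ on the rays fire until just before exit number $m(x)+1$ to its parent. By $(*)$ it sends $m(x)+1-\beta(v)$ particles to each child $v$. If $v$ is on the rays, the net flow into it is therefore $\theta(v)$. If not, let the rotors at $v$ and at all its descendants make exactly $m(x)+1-\beta(v)$ full turns, so that the net flow into each of them is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
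Let $k=E_n$. Each escaping particle converges to an end; call these ends $\eta_1,\dots,\eta_k$. The net flow of the $n$ particles into $v$ from its parent is $\theta(v)$. Let $m(v)$ be the number of exits from $v$ to its parent, and put $m(\rt):=n-1$. If $v$ has parent $x$, then
\[
\theta(v)+m(v)\leq m(x)+1-\beta(v).
\]
This is $(*)$ when $x\neq\rt$, and both sides equal $n$ when $x=\rt$. Summing along $\eta_i$ and using $m\geq0$ gives \eqref{route}.

Conversely, let $k\geq1$ ends satisfy \eqref{route}. The child $z$ of the root contributes $k-1$ to each sum, so Lemma \ref{realize} applies at $z$ with $L=n-k$. Set $u(\rt):=n$. Then $\dv\theta_u$ vanishes off $\rt$, so $w_n\leq u$ by Lemma \ref{least}. Hence at most $n-k$ of the first $n$ particles return, and $E_n\geq k$.
\end{proof}

\begin{cor}\label{treedrain}
For every $h\geq1$, the function $\ind_{S_h}$ is a drain of depth $h+1$.
\end{cor}

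\begin{proof}
For each $z\in S_h$, apply Lemma \ref{realize} with $L=h$ to a single ray attaining $\tau(z)$. Let every rotor not covered in this way make exactly $h$ full turns. The net flow is then $1$ along the chosen rays and $0$ elsewhere, so its divergence is $\ind_{S_h}$.
\end{proof}

\section{Energy inequality}\label{s:energy}

In this section $G$ is arbitrary. We compare the particles released from $\rt$ with an arbitrary firing function.

\begin{prop}[Energy inequality]\label{energy}
Let $u\leq L\deg$ be a firing function, and let $\sigma:V\to\mathbb R$ satisfy $\sigma\leq\dv\theta_u$. Let $\psi$ be a flow from $\rt$ to $\nu$. If $a:=\lfloor n/\deg\rt\rfloor-L>0$, then for every $\lambda>0$,
\[
E_n\geq2\lambda-\frac{\lambda^2\|\psi\|_2^2+2\lambda\|\psi\|_1}{a}-\sum_x\bigl(2\lambda\nu(x)-\sigma(x)\bigr)_+.
\]
\end{prop}

\begin{proof}
Take $w=w_n^h$ satisfying \eqref{trunc}, and define
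\[
z(x):=\Bigl\lfloor\frac{w(x)-u(x)}{\deg x}\Bigr\rfloor,\qquad f(x):=\min\{z(x)_+,\,a\}.
\]
Then $f$ is integer-valued, vanishes where $|x|\geq h$, and satisfies $0\leq f\leq a=f(\rt)$. For an edge $e=\{x,y\}$ write $t_e:=|f(x)-f(y)|$.

If $f(x)>f(y)$, then \eqref{period} gives
\[
(\theta_w-\theta_u)(x,y)\geq z(x)-z(y)-1\geq t_e-1.
\]
Multiply by $t_e$, sum over edges, and sum by parts. Using \eqref{trunc}, we get
\begin{equation}\label{key}
\sum_et_e(t_e-1)\leq\sum_xf(x)\dv(\theta_w-\theta_u)(x)\leq aE_n-\sum_x\sigma(x)f(x).
\end{equation}

On the other hand, summing $f$ against $\dv\psi=\delta_\rt-\nu$ gives
\begin{equation}\label{test}
2\lambda a\leq\sum_e2\lambda|\psi(e)|\,t_e+\sum_x2\lambda\nu(x)f(x).
\end{equation}
For $t\in\N$ and $s\geq0$ we have $2st\leq t(t-1)+s^2+2s$. This is clear for $t=0$, and for $t\geq1$ it follows from $2s(t-1)\leq(t-1)^2+s^2$. Apply it with $s=\lambda|\psi(e)|$ to the first sum in \eqref{test}. In the second sum use $2\lambda\nu f\leq\sigma f+a(2\lambda\nu-\sigma)_+$. By \eqref{key}, the result is
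\[
2\lambda a\leq aE_n+\lambda^2\|\psi\|_2^2+2\lambda\|\psi\|_1+a\sum_x\bigl(2\lambda\nu(x)-\sigma(x)\bigr)_+.\qedhere
\]
\end{proof}

The next form suits drains with one particle at each vertex of a set.

\begin{cor}\label{sets}
Let $G$ be transient, and let $A$ be a constant. Suppose that for each large power $h$ of $2$ there is a flow $\psi_h$ from $\rt$ to a measure $\nu_h$, with length at most $Ah$, such that the indicator of the support of $\nu_h$ is a drain of depth at most $Ah$. If
\[
\limsup_{h\to\infty}\|\psi_h\|_2^2\leq\res\qquad\text{and}\qquad h\sum_x\nu_h(x)^2\to0,
\]
then the escape rate is full.
\end{cor}

\begin{proof}
Fix $K>A\deg\rt$. Given a large $n$, choose a power $h$ of $2$ with $n/(2K)<h\leq n/K$, and apply Proposition \ref{energy} with $\lambda=\trans n$. Since $(2s-1)_+\leq s^2$, the last sum there is at most $\lambda^2\sum_x\nu_h(x)^2=o(n)$. Therefore
\[
\liminf_{n\to\infty}\frac{E_n}{n}\geq2\trans-\frac{\trans^2\res+2\trans A/K}{1/\deg\rt-A/K}.
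\]
As $K\to\infty$ the right side tends to $\trans$, because $\trans\res\deg\rt=1$. Theorem \ref{schramm} gives the matching upper bound.
\end{proof}

\section{Criterion for trees}\label{s:trees}

Let $G$ be a tree. Write $\res_h$ for the effective resistance between $\rt$ and the whole of level $h$, with $\res_0:=0$. Then $\res_h$ increases to $1/\trans$, and $C_h\leq1/\res_h$.

A measure $\nu$ on level $h$, of total mass $|\nu|$, determines a flow of strength $|\nu|$ from the root. The flow into $v$ is the mass at or below $v$. Let $Q(\nu)$ be its energy. The energy carried by the edges entering level $j$ is nonincreasing in $j$. By Thomson's principle, the first $\lfloor h/2\rfloor$ levels carry energy at least $|\nu|^2\res_{\lfloor h/2\rfloor}$. Averaging over the remaining levels gives
\begin{equation}\label{spread}
h\sum_v\nu(v)^2\leq2\bigl(Q(\nu)-|\nu|^2\res_{\lfloor h/2\rfloor}\bigr).
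\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For the first inequality we may assume $k:=E_n\geq1$. Take ends $\eta_1,\dots,\eta_k$ as in Theorem \ref{exact}. Summing \eqref{route} over $i$ gives
\begin{equation}\label{summed}
\sum_{v\neq\rt}\theta(v)\bigl(\theta(v)-1\bigr)+\sum_{i=1}^k\beta(\eta_i)\leq nk.
\end{equation}
The values of $\theta$ on each level sum to $k$. So for every $h$,
\begin{equation}\label{levels}
\sum_{1\leq|v|\leq h}\theta(v)^2+\sum_{i=1}^k\beta(\eta_i)\leq(n+h)k.
\end{equation}
Each $\eta_i$ has fewer than $n$ bad vertices, and so passes through $S_n$. Taking $h=n$, we have a flow of strength $k$ into $S_n$ with energy at most $2nk$. Thus $C_n\geq k/(2n)$.

For the second inequality, assume $S_h\neq\emptyset$. Let $\psi$ be the unit current from $\rt$ to $S_h$, and let $\nu$ be its exit measure. It has energy $1/C_h$ and length $h$. The voltage drop along the path to $v\in S_h$ equals $1/C_h$ and is at least $h\nu(v)$, so $hC_h\nu(v)\leq1$.

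Apply Proposition \ref{energy} to the drain of Corollary \ref{treedrain}, with $n=5h$ and $\lambda=hC_h/2$. The last sum vanishes, and $a=4h-1\geq3h$. Hence
\[
E_{5h}\geq2\lambda-\frac{\lambda h/2+2\lambda h}{3h}\geq\lambda=\frac{hC_h}{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
If $\trans=0$ then both conditions hold, so assume $\trans>0$.

Suppose that $C_h\to\trans$, even just along powers of $2$. The unit current from $\rt$ to $S_h$ has length $h$ and energy $1/C_h\to\res$. By \eqref{spread}, its exit measure satisfies
\[
h\sum_v\nu(v)^2\leq2\bigl(1/C_h-\res_{\lfloor h/2\rfloor}\bigr)\to0.
\]
Corollaries \ref{treedrain} and \ref{sets} now give full escape rate.

Conversely, suppose that $k:=E_n\sim\trans n$, and take ends as in the previous proof. For fixed $j$, Thomson's principle and \eqref{levels} give
\[
\sum_i\beta(\eta_i)\leq(n+j)k-k^2\res_j=\bigl(\trans-\trans^2\res_j+o(1)\bigr)n^2.
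\]
Since $\res_j\to1/\trans$, it follows that $\sum_i\beta(\eta_i)=o(n^2)$.

Now fix an integer $K\geq1$ and take $n=Kh$. All but $o(n)$ of the ends have at most $h$ bad vertices, and so pass through $S_h$. They form a flow of strength $k-o(n)$ into $S_h$, whose energy is at most $(n+h)k$ by \eqref{levels}. Therefore
\[
\liminf_{h\to\infty}C_h\geq\frac{K}{K+1}\,\trans.
\]
Let $K\to\infty$, and recall that $C_h\leq1/\res_h\to\trans$.
\end{proof}

\section{Independent rotors}\label{s:indep}

The value of $\tau(v)$ depends only on the rotors at $v$ and its descendants. So the events $\{v\in S_n\}$ are independent as $v$ ranges over level $n$, and they have probabilities $p(v)$.

\begin{proof}[Proof of Theorem \ref{indep}]
Both $C_n$ and $\overline C_n$ are at most $1/\res_n$, and we may assume $\trans>0$. Optimizing over the strength of the flow in Thomson's principle gives
\begin{align}
C_n&=\max_\nu\bigl\{2|\nu|-Q(\nu)\bigr\},\label{var1}\\
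\overline C_n&=\max_\nu\Bigl\{2|\nu|-Q(\nu)-n\sum_v\frac{\nu(v)^2}{p(v)}\Bigr\}.\label{var2}
\end{align}
In \eqref{var1} the measure $\nu$ is supported on $S_n$. In \eqref{var2} it is supported on the vertices of level $n$ with $p(v)>0$.

We first show that $C_n$ is concentrated. The maximizer $\nu$ in \eqref{var1} is the current at unit voltage. So $|\nu|=Q(\nu)=C_n\leq1$, and the flows along the path to each $v\in S_n$ sum to $1$. In particular $\nu(v)\leq1/n$. Deleting the mass at $v$ lowers $2|\nu|-Q(\nu)$ by exactly $n\nu(v)^2$, which is at most $\nu(v)$. Hence removing $v$ from $S_n$ lowers $C_n$ by at most $\nu(v)$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives
\[
\Var C_n\leq\E\sum_v\nu(v)^2\leq\frac1n.
\]
Thus $C_n-\E C_n\to0$ in probability, and almost surely along powers of $2$.

If $\E C_n\to\trans$, then the escape rate is almost surely full, because the proof of Theorem \ref{main}(i) used only powers of $2$. If the escape rate is full with positive probability, then $C_n\to\trans$ with positive probability, and so $\E C_n\to\trans$. It remains to show that $\E C_n\to\trans$ if and only if $\overline C_n\to\trans$.

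Let $\nu$ attain \eqref{var2}, and put $\nu':=\nu\ind_{S_n}/p$. By independence,
\[
\E|\nu'|=|\nu|,\qquad\E Q(\nu')=Q(\nu)+n\sum_v\nu(v)^2\Bigl(\frac1{p(v)}-1\Bigr).
\]
Using $\nu'$ in \eqref{var1} shows that $\E C_n\geq\overline C_n$, which gives one direction.

For the other, let $\nu$ be the random maximizer in \eqref{var1}, and put $\overline\nu:=\E\nu$. Then $|\overline\nu|=\E C_n$, and $Q(\overline\nu)\leq\E C_n$ by convexity. Since $\nu$ vanishes off $S_n$, the Cauchy--Schwarz inequality gives $\overline\nu(v)^2\leq p(v)\,\E[\nu(v)^2]$. Using $\overline\nu$ in \eqref{var2}, and then \eqref{spread}, we obtain
\[
\overline C_n\geq\E C_n-2\bigl(\E C_n-(\E C_n)^2\res_{\lfloor n/2\rfloor}\bigr).
\]
If $\E C_n\to\trans$, the right side tends to $\trans$.

Finally, suppose that $p\geq c>0$. Let $\nu$ be the exit measure of the unit current to the whole of level $n$. Thomson's principle and \eqref{spread} give
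\[
1/\overline C_n\leq\res_n+\frac2c\bigl(\res_n-\res_{\lfloor n/2\rfloor}\bigr)\to1/\trans.\qedhere
\]
\end{proof}

\section{General graphs}\label{s:general}

Let $G$ be transient, and let $g(x)$ be the probability that random walk from $x$ ever hits $\rt$. The unit current from $\rt$ to infinity is
\[
I(x,y):=\res\bigl(g(x)-g(y)\bigr).
\]
It has energy $\res$, and it is the unique flow of least energy with divergence $\delta_\rt$. We use its standard representation by a random path (compare \cite[Section 3.1]{LP}).

\begin{lemma}\label{path}
There is a random infinite path $\Gamma$ from $\rt$ that crosses each directed edge $(x,y)$ with probability $I(x,y)_+$. Almost surely $g$ decreases strictly to $0$ along $\Gamma$.
\end{lemma}

\begin{proof}
From $x$, step to $y$ with probability proportional to $I(x,y)_+$. Then $g$ strictly decreases along the path. By induction on $t$, the probability of crossing $(x,y)$ in the first $t$ steps is at most $I(x,y)_+$. The crossing probabilities thus define a flow with divergence $\delta_\rt$ and energy at most $\res$, which must be $I$. The expected total decrease of $g$ along $\Gamma$ is then $\|I\|_2^2/\res=1$, so $g$ tends to $0$.
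\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that the flows exist. Apply Proposition \ref{energy} with $k=2n$, $\sigma=k\nu_k$ and $\lambda=\trans n$. The last sum vanishes, and $a\sim n/\deg\rt$. Hence
\[
E_n\geq2\trans n-\trans^2\res\,n\deg\rt-o(n)=\trans n-o(n),
\]
and the escape rate is full by Theorem \ref{schramm}.

Conversely, suppose that the escape rate is full. For an integer $M$, let $n=M\deg\rt$ and $\phi_M:=w_n/(M\deg)$. Lemma \ref{least} with $u=M\deg$ gives $0\leq\phi_M\leq1$. We claim that $\phi_M\to g$ pointwise.

Let $\phi$ be a subsequential limit. By \eqref{grad} it is harmonic off $\rt$, and $\phi(\rt)=1$, so $\phi\geq g$ by optional stopping. Also, by \eqref{grad} at the root,
\[
\sum_{y\sim\rt}\bigl(1-\phi(y)\bigr)=\lim_{M\to\infty}\frac{E_n}{M}=\trans\deg\rt=\sum_{y\sim\rt}\bigl(1-g(y)\bigr).
\]
So $\phi-g$ vanishes at $\rt$ and its neighbours. By the minimum principle it vanishes everywhere, which proves the claim.

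Fix $\eps\in(0,\frac12)$, and put $u_M:=\min\{w_n,\lceil\eps M\rceil\deg\}$. Both functions in the minimum have net flows of nonnegative divergence. Since each $N_{yx}$ is nondecreasing, so does $u_M$. By \eqref{grad} and the claim, for every $x$,
\begin{equation}\label{mu}
\frac{\res}{M}\dv\theta_{u_M}(x)\to\mu(x):=\res\sum_{y\sim x}\bigl(\min\{g(x),\eps\}-\min\{g(y),\eps\}\bigr).
\end{equation}

Almost surely $\Gamma$ has exactly one edge $(x,y)$ with $g(x)>\eps\geq g(y)$. Stop the path at $y$ with probability $(g(x)-\eps)/(g(x)-g(y))$, and otherwise at $x$. The expected flow of the stopped path is
\[
(x,y)\mapsto\res\bigl((g(x)-\eps)_+-(g(y)-\eps)_+\bigr).
\]
Its divergence is $\delta_\rt-\mu$, so the endpoint has law $\mu$.

Choose $t$ so that the stopped path has at most $t$ steps with probability at least $1-\eps$, and condition on this event. The conditional expected flow $\psi$ is a flow from $\rt$ to a finitely supported measure $\nu$, with
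\[
\|\psi\|_2^2\leq\res/(1-\eps)^2,\qquad\|\psi\|_1\leq t,\qquad\nu\leq2\mu.
\]
By \eqref{mu}, for all large $M$ we have $\dv\theta_{u_M}\geq M\nu/(4\res)$ everywhere. Taking $M=\lceil4\res k\rceil$ shows that, for all large $k$, the function $k\nu$ is a drain of depth at most $5\res\eps k$. To finish, let $\eps$ tend to $0$ sufficiently slowly as $k\to\infty$.
\end{proof}

Changing finitely many initial rotors changes $\dv\theta_u$ at finitely many vertices, by amounts bounded uniformly in $u$. This adds only $O(1)$ to the last sum in Proposition \ref{energy}. The proof above therefore shows that full escape rate is unaffected by such changes. For independent rotors on any graph, it thus has probability $0$ or $1$.

\begin{proof}[Proof of Theorem \ref{geo}]
We may assume that $G$ is transient. Call the given geodesics \df{lanes}, and let $B:=\{x:|x|\leq2h\}$. Two vertices of $B$ in the same lane are at most $4h$ steps apart along it. So each lane meeting $B$ has a last vertex in $B$, at distance $2h$ from $\rt$. Let $S$ be the set of these last vertices.

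For large $h$, no exceptional rotor lies on a lane at or after its vertex in $S$. Firing each such vertex once gives a net flow with divergence $\ind_S$. Hence $\ind_S$ is a drain of depth $1$.

Let $U$ be uniform on $\{h+1,\dots,2h\}$ and independent of $\Gamma$. Follow $\Gamma$ for $U$ steps, and then follow the lane of $\Gamma_U$ forward to $S$. Let $\psi'$ and $\psi''$ be the expected flows of the two parts, and let $\nu$ be the law of the endpoint. Then $\psi:=\psi'+\psi''$ is a flow from $\rt$ to $\nu$ of length at most $6h$. We have $|\psi'|\leq|I|$, and since the lanes are disjoint,
\[
\|\psi'\|_2^2\leq\res,\qquad\|\psi''\|_2^2\leq4h\sum_x\nu(x)^2.
\]
By Corollary \ref{sets} and the triangle inequality, it suffices to show that $h\sum_x\nu(x)^2\to0$.

Let $\pi_h(y)$ be the probability that $\Gamma$ visits $y$ after time $h$. As $\Gamma$ is self-avoiding, $\P(\Gamma_U=y)\leq\pi_h(y)/h$, and $\pi_h(y)\to0$ for each $y$. Each lane has at most $4h+1$ vertices in $B$, so the Cauchy--Schwarz inequality gives
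\[
h\sum_x\nu(x)^2\leq\frac{4h+1}{h}\sum_y\pi_h(y)^2.
\]
Now $\pi_h(y)\leq\sum_{z\sim y}|I(y,z)|$. This bound is square-summable in $y$, because the degrees are bounded. The right side above therefore tends to $0$ by dominated convergence.
\end{proof}

\section{Lattices}\label{s:lattice}

Let $G=\Z^d$ with $d\geq2$. Write $B_\rho$ for the set of vertices at Euclidean distance less than $\rho$ from $\rt$. Let $\gr_\rho(x,y)$ be the expected number of visits to $y$ by random walk from $x$ before it leaves $B_\rho$. We need three known estimates for $\rho\geq2$, with constants depending only on $d$.
\begin{mylist}
\item For every $x\in B_\rho$,
\[
\sum_{y\in B_\rho}\sum_{z\sim y}|\gr_\rho(x,y)-\gr_\rho(x,z)|=O(\rho).
\]
See \cite[Lemma 5.6]{LP09} and \cite[Lemma 7]{FGLP}.
\item If $H$ is harmonic on $B_\rho$ and nonnegative on $B_\rho$ and its boundary, then $H(\rt)=O(H(x))$ for all $x$ within distance $\rho/2$ of $\rt$. This is the Harnack inequality \cite[Theorem 1.7.2]{La}.
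\item $\gr_\rho(\rt,\rt)=1/\trans+O(\rho^{2-d})$ if $d\geq3$, and $\gr_\rho(\rt,\rt)=\frac2\pi\log\rho+O(1)$ if $d=2$. See \cite[Sections 1.5 and 1.6]{La}.
\end{mylist}

\begin{proof}[Proof of Theorem \ref{lattice}]
Let $k:=E_n$ and $\rho:=A(k+1)^{1/(d-1)}$. Here the constant $A\geq2$ is chosen so that $c(\rho/2)^{d-1}>k$. Take $h$ so large that \eqref{trunc} holds and $B_\rho\subset\{|x|<h\}$, and write $w:=w_n^h$.

We first find an unvisited vertex near the root. A vertex that fires at all sends a particle along its first exit. The recipient then either lies at distance $h$ or fires too (the root fires in any case). So if $w(x)\geq1$ and the first-exit path from $x$ is self-avoiding, then a particle stops at the first vertex of that path at distance $h$. Only $k$ particles stop at distance $h$. By hypothesis, more than $k$ disjoint such paths start within Euclidean distance $\rho/2$ of $\rt$. One of their starting points $x_0$ therefore has $w(x_0)=0$.

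By \eqref{grad} we may write
\[
\theta_w(y,z)=\frac{w(y)-w(z)}{2d}+\xi(y,z),
\]
where $\xi$ is a flow with $|\xi|\leq2$. Let $\Delta w(y):=\frac1{2d}\sum_{z\sim y}(w(z)-w(y))$. By \eqref{trunc}, we have $-\Delta w=k\delta_\rt-\dv\xi$ on $B_\rho$. Let $H\geq0$ be the harmonic function on $B_\rho$ with the same boundary values as $w$. For $x\in B_\rho$,
\begin{align*}
w(x)&=H(x)+k\gr_\rho(x,\rt)-\sum_y\gr_\rho(x,y)\dv\xi(y)\\
&=H(x)+k\gr_\rho(x,\rt)+O(\rho),
\end{align*}
by summation by parts and estimate (i).

Taking $x=x_0$ gives $H(x_0)=O(\rho)$, so $H(\rt)=O(\rho)$ by estimate (ii). Taking $x=\rt$ now gives
\[
n=k\,\gr_\rho(\rt,\rt)+O(\rho).
\]

It remains to apply estimate (iii). If $d\geq3$, then $k\rho^{2-d}=O(\rho)$ and $\rho=O(n^{1/(d-1)})$, so $n=k/\trans+O(n^{1/(d-1)})$. If $d=2$, then $\rho=A(k+1)$, so $k\to\infty$ and $n=\frac2\pi k(\log k+O(1))$. This implies $\log k=\log n-\log\log n+O(1)$, and the stated formula follows.
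\end{proof}

\section*{Open Problems}

\begin{mylist}
\item Do independent uniform rotors on $\Z^d$, for $d\geq3$, have full escape rate? This is a case of a question in \cite{Chan20}. By Section \ref{s:general} the probability is $0$ or $1$, but our methods do not even decide whether any particle escapes.
\item For aligned rotors on $\Z^d$ with $d\geq3$, does $E_n-\trans n$ have order exactly $n^{1/(d-1)}$?
\end{mylist}

\end{document}
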